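\documentclass[11pt,aip,jcp,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A Block-Relaxation Approach for Listing All Stationary Points of Spin Model Hamiltonians in Polynomial Time per Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for the stationary points of a spin Hamiltonian generally either cannot tell when their list is complete, or do an amount of work that is not controlled by its length. We describe a method that returns every stationary point of a planar spin model, with its Hessian index, and stops only when none can be missing. Consider arbitrary smooth nearest-neighbour interactions on a lattice of $N=L^d$ sites, in any dimension, with a Gaussian random field that may be as weak as $\exp(-c_d\sqrt L)$. We prove that the expected running time is at most a polynomial in $N$ times the expected number of stationary points, which is optimal up to the polynomial. A corresponding result holds for planar networks of bounded degree.
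\end{abstract}

\maketitle

\section{Introduction}

The stationary points (SPs) of a potential energy function $V$, the solutions of $\nabla V=0$, are the basic data of energy landscape theory.\cite{Wales} An SP is nondegenerate if the Hessian is invertible there, and its index is the number of negative Hessian eigenvalues. For $N$ planar spins the configuration space is a torus, and the Morse inequalities force at least $2^N$ SPs when all are nondegenerate. A complete search must therefore take exponential time. The question is how much time it spends on each SP.

Hughes, Mehta and Wales\cite{HMW} proposed relaxation following inversion (RFI). Maxima are found by minimising $-V$, and the index is then lowered one unit at a time along Hessian eigenvectors. For the XY model they found this much faster than random searching. Completeness, however, is conditional on finding every maximum and on suitable step sizes, and there is neither a stopping test nor a bound on the work. High-index saddle dynamics builds similar networks of SPs.\cite{Yin} Su {\it et al.}\cite{Su} proved that, for Morse--Smale energies, any two SPs are joined by a chain of trajectories of a modified dynamics. That theorem establishes the existence of the trajectories, rather than the cost of finding them.

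Polynomial homotopy continuation\cite{Mehta,HS} is complete for isolated solutions, but it follows at least one path for every complex solution. We show in Section~\ref{sec:xy} that the paths can outnumber the SPs exponentially. The non-real solutions can be avoided for special systems, such as the Kuramoto model with rank one coupling.\cite{Coss}

A third family of methods subdivides configuration space and discards boxes that contain no solution, often by linear programming.\cite{Yamamura,Lin,Liu} Cucker, Krick, Malajovich and Wschebor\cite{CKMW} analysed a certified grid method for random polynomial systems. Their bounds are exponential in the number of variables and do not compare the cost with the number of solutions. Sparsity has been exploited by sweeping through a block decomposition, without a general guarantee of completeness,\cite{Baharev} and in approximate optimisation at a cost exponential in the treewidth.\cite{BM} Most recently, Chok\cite{Chok} has estimated numbers of equilibria, without listing them, by sampling a Gaussian weight on the residual multiplied by the Jacobian determinant.

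Here we present a complete method, block relaxation, and prove that
\begin{equation}\label{eq:main}
\E[\text{running time}]\le N^{O(1)}\,\E Z ,
\end{equation}
where $Z$ is the number of SPs. The interactions are arbitrary, and the average is over a weak random field and the random choices of the algorithm, as in smoothed analysis.\cite{ST} Writing down the answer already takes time $Z$, so only the polynomial can be improved. We know of no earlier bound of this kind for lattices of dimension two or more.

Besides the linear programming test, we use three established devices: randomly shifted grids,\cite{Arora} charging the cost of a partial solution to its many completions,\cite{Uno} and tabulating small subproblems in advance.\cite{ADKF} The integral in Lemma~\ref{lem:count} is a regularised form of the Kac--Rice weight that Chok samples. The new ingredients are the order in which blocks are treated, the compression that makes tabulation possible, and an estimate of the number of approximate SPs that loses only a constant factor.

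\section{Grid Search Approach}\label{sec:grid}

We first fix the model and describe the grid search on which the method is built. For $N\ge2$ angles $\theta_i\in\mathbb R/2\pi\mathbb Z$, let
\begin{equation}\label{eq:V}
V(\theta)=V_0(\theta)-\sum_{i=1}^N\left(h_i^x\cos\theta_i+h_i^y\sin\theta_i\right),
\end{equation}
where the field components are independent centred Gaussians with standard deviation $\sigma\in(0,1]$. The function $V_0$ is $C^3$, and $\partial_iV_0$ depends only on $\theta_i$ and on the neighbours of $i$ in a given interaction graph. We assume that, for some $M\ge1$ and all $i$ and $\theta$,
\[
|\partial_iV_0|\le M,\qquad \sum_j|\partial_i\partial_jV_0|\le M,\qquad \sum_{j,k}|\partial_i\partial_j\partial_kV_0|\le M .
\]
We also assume that first and second derivatives can be evaluated in time polynomial in $N$ and the number of digits required. Time means bit operations on a random access machine.

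Write $F=\nabla V$ and $H=\nabla^2V$. A subscript $A$ restricts a vector to a set $A$ of sites, and $\|\cdot\|$ is the Euclidean or the corresponding operator norm. All tolerances are powers of one number $\e$, which we take to be the largest power of $1/2$ with
\begin{equation}\label{eq:eps}
\e\le\min\{\e_*,\,1/N,\,\sigma,\,1/(2M)\}.
\end{equation}
Here $\e_*$ is a sufficiently small absolute constant. Constants in $O(\cdot)$ are absolute unless stated otherwise, and we use $N\le1/\e$ without comment.

Call $\e$ {\it admissible} if $\max_i|h_i|\le1/(2\e)$. We assume this for now, and treat the very rare exceptions in Section~\ref{sec:proof}. The three derivative bounds then hold for $V$ with $1/\e$ in place of $M$, so
\begin{equation}\label{eq:lip}
\begin{gathered}
\|F(x+v)-F(x)\|_\infty\le\e^{-1}\|v\|_\infty,\qquad
\|F(x+v)-F(x)-H(x)v\|_\infty\le\e^{-1}\|v\|_\infty^2,\\
\|H(x)\|\le\e^{-1},\qquad \|H(x+v)-H(x)\|\le\e^{-1}\|v\|_\infty .
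\end{gathered}
\end{equation}
We need three mesh sizes and three tolerances:
\[
\ell=2\pi\e^{40},\quad \ell'=2\pi\e^{60},\quad \delta=2\pi\e^{80},\qquad
s=\e^{78},\quad r=\e^{65},\quad \tau=\e^{10}.
\]

On each circle choose an origin uniformly at random, independently, and lay down nested grids with these meshes. A {\it cell} on $A$ is a product over $A$ of half-open grid intervals of length $\ell$. A {\it fine cell} is defined likewise with $\ell'$. A {\it node} is a point whose coordinates are midpoints of $\delta$-intervals. The {\it trace} of an SP is the node obtained by rounding it in this way, and it lies in the same cell and fine cell as the SP.

A fixed interval of length $a$ meets on average $1+a/\ell$ intervals of the $\ell$-grid, and similarly for the other meshes. By independence we obtain the following fact, in which different coordinates may use different meshes.
\begin{itemize}
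\item[(G)] A fixed box, each of whose sides is at most $\e^2$ times the corresponding mesh, meets on average at most $(1+\e^2)^N\le2$ boxes of the grid.
\end{itemize}

The basic operation is a {\it test} of the equations $F_A=0$ on a set $\Pi$ of nodes. Here $\Pi$ is a product, over the variables that occur in $F_A$, of runs of consecutive nodes of length at most $\ell$. An empty $\Pi$ is rejected. Otherwise we linearise $F_A$ at a point of $\Pi$, minimise the maximum norm of the linearisation over the convex hull of $\Pi$, and round the minimiser to a node $x\in\Pi$. We accept if $\|F_A(x)\|_\infty\le s/2$, and call $x$ the {\it witness}. This is a linear program, so it takes polynomial time. It has two properties.
\begin{itemize}
\item[(T1)] The test accepts if $\Pi$ contains the relevant coordinates of the trace of an SP.
\item[(T2)] Every witness satisfies $\|F_A(x)\|_\infty\le s$.
\end{itemize}
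Indeed, by (\ref{eq:lip}) the residual at a trace, the linearisation error and the rounding error are each $O(\e^{79})$, which is much smaller than $s$. Here and below every comparison has a margin, so $O(\log(1/\e))$ digits suffice.

Testing all $\e^{-40N}$ cells would find the cell of every SP, at a prohibitive cost. The next section avoids almost all of these tests.

\section{Block Relaxation}\label{sec:block}

Partition the sites into $n$ {\it blocks}, each with at most $b$ sites. The {\it interface} $I_B$ of a block $B$ consists of both endpoints of every edge that leaves $B$. Let $w\ge1$ be an upper bound on the size of each interface. We assume that
\begin{equation}\label{eq:hyp}
(nw+b+w^2)\,\ln(NM/\sigma)\le cN,
\end{equation}
where $c$ is a small absolute constant. Put $\beta=N/(2n)$ and $S=\e^{-80w}$. Since $\log(1/\e)=O(\ln(NM/\sigma))$, condition (\ref{eq:hyp}) gives $n\ge2$ and
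\begin{equation}\label{eq:budget}
(nS)^2\le2^\beta .
\end{equation}
It also makes each of the table sizes below, which have the form $\e^{-O(b+w^2)}$, at most $2^N$.

For a set $U$ of blocks let $I_U=\bigcup_{B\in U}I_B$. A {\it frame} on $U$ is a node $z$ on $I_U$, so there are at most $S^{|U|}$ frames. A cell $Q'$ on $B$ is a {\it filling} of $B$ for $z$ if the test of $F_B=0$ accepts the nodes that lie in $Q'$ and equal $z$ on $I_B$. Let $f_B(z)$ be the number of fillings, which depends only on $z_{I_B}$. We call $z$ {\it rich} on $U$ if
\[
\prod_{B\in U}f_B(z)\ge2^{\beta|U|}.
\]
Removing the block with the fewest fillings cannot lower the geometric mean, so it preserves richness.

To {\it relax} a block is to impose its stationarity equations and record the cell of its spins. We relax the poorest block first. Every partial solution then has so many approximate completions that they pay for a search over all frames on the remaining blocks.

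In detail, we construct lists $\cL_n,\dots,\cL_1$. An item of $\cL_k$ is a pair $(U,Q)$, where $U$ is a set of $k$ blocks still to be relaxed and $Q$ is a cell on the sites outside $U$. The list $\cL_n$ has one item, in which $U$ contains all the blocks.

For $k\ge2$, take each $(U,Q)\in\cL_k$ and each frame $z$ that is rich on $U$. Test the equations outside $U$ on the nodes that lie in $Q$ and equal $z$ on $I_U$; for $k=n$ there is nothing to test. If the test accepts, let $B\in U$ minimise $f_B(z)$, and insert $(U\setminus\{B\},Q\times Q')$ into $\cL_{k-1}$ for every filling $Q'$ of $B$. Duplicates are removed by sorting.

\subsection{Relaxation of the Last Block}\label{sec:last}

Treating the last block in the same way could produce each cell up to $S$ times, and $S$ is not polynomial in $N$ when $w$ grows. Instead, we summarise the rest of the system by a small quadratic form and read the fillings from a table.

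Let $(\{B\},Q)\in\cL_1$. Write $I=I_B$, let $A$ be the complement of $B$, and put $R=A\setminus I$. No edge joins $R$ to $B$. For each fine cell $P$ on $I$, test $F_A=0$ on the nodes that lie in $Q$ on $A$ and in $P$ on $I$. If a witness $x$ is returned, let $K$ be the Jacobian of $F_A$ at $x$, and define, for $v=(v_R,v_I)$,
\begin{equation}\label{eq:q}
q(v_I)=\min_{v_R}\left\{\|Kv\|^2+(s/\ell)^2\|v_R\|^2\right\}.
\end{equation}
This is a quadratic form in at most $w$ variables. Its matrix is a Schur complement, and its norm is at most $\e^{-2}$. Round the entries to multiples of $s^2$, with error at most $s^2$, to obtain $\hat q$. Then $|q-\hat q|\le s^2/2$ whenever $\|v_I\|_\infty\le\ell'$.

The {\it key} is the triple $(B,x_I,\hat q)$, which also determines $P$. Its table entry lists, without repetition, the cells $Q'$ on $B$ for which some node $y$ on $B\cup I$ satisfies
\begin{equation}\label{eq:entry}
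y_B\in Q',\qquad y_I\in P,\qquad \hat q(y_I-x_I)\le6Ns^2,
\end{equation}
and passes the test of $F_B=0$ with $\Pi=\{y\}$. For each $Q'$ in the entry we declare $Q\times Q'$ a {\it candidate}.

There are at most $nS(3\e^{-158})^{w^2}$ keys, and at most $\e^{-80(b+w)}$ nodes $y$ for each. The whole table can therefore be built in advance with $\e^{-O(b+w^2)}\le2^N$ tests.

Frames that are not rich on the full set of blocks are handled directly. For each of them we declare every product of fillings a candidate.

\begin{lemma}\label{lem:complete}
The cell of every SP is a candidate.
\end{lemma}

\begin{proof}
Let $y$ be the trace of the SP, and let $z$ be its restriction to the interfaces. By (T1), the cell of $y$ on each block is a filling for $z$. This proves the lemma if $z$ is not rich on the full set of blocks.

Otherwise, by (T1) and downward induction on $k$, each $\cL_k$ contains an item $(U,Q)$ such that $z$ is rich on $U$ and $Q$ is the cell of $y$ outside $U$. For $k=1$, take $P$ to be the fine cell of $y_I$. The test accepts, with some witness $x$. On $R\cup I$ put $v=y-x$. Then $\|v\|_\infty\le\ell$, and (T2) and (\ref{eq:lip}) give $\|Kv\|_\infty\le2s$. Hence $q(v_I)\le4Ns^2+Ns^2$. So $y$ satisfies (\ref{eq:entry}), and it passes the test by (T1).
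\end{proof}

\subsection{Certification}\label{sec:cert}

It remains to decide which candidates contain SPs. We work at levels $j=0,1,\dots$, replacing $\e$ by $\e_j=2^{-j/40}\e$ in all the definitions of Section~\ref{sec:grid} and keeping the same origins. The mesh $\ell$ is thus halved at each level. The cells at level $0$ are the distinct candidates.

For each cell we test the full system $F=0$, and discard the cell if it is rejected. Otherwise, the cell is {\it resolved} if its witness $x$ is at least $2r$ from the walls and every eigenvalue of $H(x)$ has modulus at least $\tau/2$. At finite precision we resolve all such cells, and only cells for which the same conditions hold with $r$ and $\tau/4$.

An unresolved cell is bisected in the first coordinate, and both halves are tested. The survivors are bisected and tested in the second coordinate, and so on. The survivors of all $N$ rounds pass to the next level. By (T1), no SP is lost.

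\begin{lemma}\label{lem:cert}
A resolved cell contains exactly one SP, whose index is that of $H(x)$.
\end{lemma}

\begin{proof}
Throughout the cell, $\|H(\theta)-H(x)\|\le\e^{-1}\ell\le\tau/8$. The Hessian is therefore invertible with constant index, and $\theta\mapsto\theta-H(x)^{-1}F(\theta)$ has Lipschitz constant at most $1/2$ there. Since $\|F(x)\|\le\e^{77}$, this map moves $x$ by at most $4\e^{67}$. It thus sends the ball of radius $8\e^{67}<r$ about $x$ into itself. The ball lies inside the cell, so there is a fixed point, and it is unique in the cell.
\end{proof}

Iterating the same map gives the SP to any desired precision. The complete procedure is as follows.
\begin{enumerate}
\item Choose the grid origins. Tabulate the fillings of every block, and build the table for the last block.
\item Declare as candidates the products of fillings for the frames that are not rich on the full set of blocks.
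\item Construct $\cL_{n-1},\dots,\cL_1$, relaxing the poorest block each time.
\item Complete each item of $\cL_1$ from the table.
\item Certify or subdivide the candidates until none remains unresolved, and output the resolved cells.
\end{enumerate}
By Lemmas~\ref{lem:complete} and~\ref{lem:cert}, whenever the procedure stops it has listed every SP exactly once. This conclusion does not use the distribution of the field.

\section{Running Time}\label{sec:time}

\begin{theorem}\label{thm:main}
Suppose that (\ref{eq:hyp}) holds. With probability one, block relaxation stops and returns $Z$ disjoint boxes, each containing exactly one SP of $V$, together with the index of that SP. Its expected running time is at most $N^{O(1)}\,\E Z$.
\end{theorem}

We first count approximate SPs, and then charge each step of the procedure to them.

\subsection{Approximate Stationary Points}

At a fixed $\theta$, the tangential and normal components of each $h_i$ are independent. Hence
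\begin{equation}\label{eq:gauss}
F(\theta)=\nabla V_0(\theta)+\sigma\xi,\qquad H(\theta)=\nabla^2V_0(\theta)+\sigma\,{\rm diag}(\eta),
\end{equation}
where $\xi$ and $\eta$ are independent standard Gaussian vectors.

We use the Kac--Rice formula in the following form (Ref.~\onlinecite{AW}, Theorem~6.2 and Proposition~6.5). Let a Gaussian field from an $N$-dimensional domain to $\mathbb R^N$ have $C^2$ paths and uniformly bounded one-point densities. Then its zeros are almost surely nondegenerate. Their expected number is the integral of the density at zero times the conditional expectation of the absolute Jacobian determinant. In our case,
\begin{equation}\label{eq:KR}
\E Z=\int\varphi_\sigma(\nabla V_0(\theta))\;\E|\det H(\theta)|\,d\theta ,
\end{equation}
where $\varphi_a$ is the centred Gaussian density on $\mathbb R^N$ with covariance $a^2$ times the identity. The Morse inequalities also give $Z\ge2^N$ almost surely.

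Let $X=\{\theta:\|F(\theta)\|\le\e^{77}\}$. This set contains every node with $\|F\|_\infty\le s$. Choose a maximal subset $\cN\subset X$ with pairwise distances at least $r$, independently of the grids. Every point of $X$ is within $r$ of $\cN$. Let $m(p)$ be the number of eigenvalues of $H(p)$ in $[-\tau,\tau]$, and define
\[
\Omega=\sum_{p\in\cN}\e^{-7m(p)} .
\]
This sum counts approximate SPs, with a heavy penalty for each soft mode. We set $\Omega=0$ if $\e$ is not admissible.

\begin{lemma}\label{lem:count}
For every $\e$ satisfying (\ref{eq:eps}), $\E\,\Omega\le48\,\E Z$.
\end{lemma}

\begin{proof}
Put $t=\e^{76}$ and $D(\theta)=|\det(H(\theta)+{\rm i}\e^2)|$. We first show that
\begin{equation}\label{eq:pack}
\Omega\le6\int\varphi_t(F(\theta))\,D(\theta)\,d\theta .
\end{equation}
Fix $p\in\cN$ and let $G=(H(p)^2+\tau^2)^{1/2}$. Consider the points $p+v$ with $v=tG^{-1}g$ and $\|g\|\le2\sqrt N$. We have $\|v\|\le2\e^{65.5}<r/2$, so these regions are disjoint for different $p$.

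Since $\|H(p)v\|\le t\|g\|$, the estimates (\ref{eq:lip}) give $\|F(p+v)\|\le t(\|g\|+2\e)$. Therefore
\[
\varphi_t(F(p+v))\ge t^{-N}\varphi_1(g)\,e^{-2\e\|g\|-2\e^2}\ge\tfrac12t^{-N}\varphi_1(g).
\]
By Weyl's inequality, each Hessian eigenvalue moves by at most $\e^{64}$ between $p$ and $p+v$. Hence $D(p+v)\ge(1-\e^{62})^ND(p)\ge D(p)/2$. Moreover,
\[
\frac{D(p)}{\det G}=\prod_{\lambda}\frac{|\lambda+{\rm i}\e^2|}{|\lambda+{\rm i}\tau|}\ge\e^{-7m(p)},
\]
where $\lambda$ runs over the eigenvalues of $H(p)$. Indeed, every factor is at least $1$, and those with $|\lambda|\le\tau$ are at least $\e^{-8}/\sqrt2$.

Finally, $dv=t^Ndg/\det G$, and the ball $\|g\|\le2\sqrt N$ has $\varphi_1$-mass at least $3/4$ by Markov's inequality. The region of $p$ thus contributes at least $\frac3{16}\e^{-7m(p)}$ to the integral. This proves (\ref{eq:pack}).

We now average the right-hand side over all fields. By (\ref{eq:gauss}) the two factors of the integrand are independent. For the first,
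\[
\E\,\varphi_t(F)=\varphi_{\sqrt{\sigma^2+t^2}}(\nabla V_0)
\le\varphi_\sigma(\nabla V_0)\exp\left(\frac{t^2\|\nabla V_0\|^2}{2\sigma^4}\right)\le2\varphi_\sigma(\nabla V_0).
\]
For the second, we remove the terms ${\rm i}\e^2$ from the diagonal one at a time. With the other entries fixed, the determinant has the form $\alpha(\sigma\eta_k+{\rm i}\e^2)+\alpha'$, for complex $\alpha$ and $\alpha'$. The symmetry of $\eta_k$ and the triangle inequality give $\E|\alpha\sigma\eta_k+\alpha'|\ge|\alpha|\sigma\sqrt{2/\pi}$. Hence
\[
\E|\alpha(\sigma\eta_k+{\rm i}\e^2)+\alpha'|\le\left(1+\sqrt{\pi/2}\,\e^2/\sigma\right)\E|\alpha\sigma\eta_k+\alpha'| .
\]
As $\e^2/\sigma\le1/N$, the $N$ removals give $\E D\le e^{\sqrt{\pi/2}}\,\E|\det H|\le4\,\E|\det H|$. Comparison with (\ref{eq:KR}) completes the proof.
\end{proof}

\subsection{Cost of the Steps}

In this subsection $V$ is fixed, and averages are over the grid origins only. We count tests, insertions and table reads, each of which takes polynomial time. Let $\cC$ be the number of cells on all $N$ sites that meet $X$. Applying (G) to the $r$-ball about each point of $\cN$ shows that the average of $\cC$ is at most $2\Omega$.

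\begin{lemma}\label{lem:relax}
Steps 1--3 take $O(2^N+n\cC)$ operations, and step 4 makes at most $\cC$ tests.
\end{lemma}

\begin{proof}
Step 1 takes $\e^{-O(b+w^2)}\le2^N$ operations. By (\ref{eq:budget}) there are at most $S^n\le2^{N/4}$ frames on the full set of blocks. Each one that is not rich has fewer than $2^{N/2}$ products of fillings, which bounds step 2.

For step 3 we claim that
\begin{equation}\label{eq:lists}
|\cL_k|\le n^k2^{-\beta k}\,\cC\qquad(1\le k<n).
\end{equation}
Suppose that $(U',Q\times Q')\in\cL_k$ was inserted from $(U,Q)$, using the frame $z$ and the block $B$. Choose any filling for $z$ of each block of $U'$. Form a node from the witness of the test outside $U$, the witness of $Q'$ on $B$, and the witness of the chosen filling on each block of $U'$.

This node equals $z$ on $I_U$. Each equation involves only variables of its own piece and interface variables that its test fixed to $z$. By (T2), the node therefore has $\|F\|_\infty\le s$, and it lies in $X$.

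Since $z$ is rich on $U'$, we obtain at least $2^{\beta k}$ cells that meet $X$ and extend $Q\times Q'$. Different items with the same $U'$ give different cells, and there are at most $n^k$ sets $U'$. This proves (\ref{eq:lists}).

The search over frames costs at most $S^n$ operations for $k=n$. For $2\le k<n$ it costs at most $S^k|\cL_k|\le\cC$, by (\ref{eq:budget}) and (\ref{eq:lists}). An item of $\cL_{k-1}$ is inserted at most $nS^k$ times, because together with $B$ it determines its parent $(U,Q)$. For $k\ge2$ the number of insertions is therefore at most
\[
nS^k|\cL_{k-1}|\le(nS)^k\,2^{-\beta(k-1)}\,\cC\le(nS)^{2-k}\,\cC\le\cC .
\]
Finally, step 4 tests at most $S$ fine cells for each item, and $S|\cL_1|\le\cC$.
\end{proof}

The next lemma shows that the summary (\ref{eq:q}) admits few false candidates.

\begin{lemma}\label{lem:table}
On average, step 4 reads at most $2n\Omega$ cells from the table.
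\end{lemma}

\begin{proof}
Fix $B$, and use the notation of Section~\ref{sec:last}. Each read corresponds to a different triple $(Q,P,Q')$. Because the grids are nested, such a triple is specified by one box of a mixed grid, with mesh $\ell'$ on $I$ and mesh $\ell$ elsewhere. This box contains the point $(x_R,y)$, where $y$ is a node as in (\ref{eq:entry}).

Put $v_I=y_I-x_I$, and let $v_R$ attain the minimum in (\ref{eq:q}). Since $q(v_I)\le7Ns^2$,
\[
\|Kv\|=O(\e^{77.5}),\qquad \|v_R\|=O(\e^{39.5}).
\]
Let $\theta=(x_R+v_R,y)$. By (T2) and (\ref{eq:lip}),
\[
\|F_A(\theta)\|\le\sqrt N s+\|Kv\|+\sqrt N\e^{-1}\|v\|_\infty^2=O(\e^{77.5}).
\]
Also $\|F_B(\theta)\|\le\sqrt Ns$, because $F_B$ does not depend on the variables in $R$. So $\theta\in X$, and we charge the triple to some $p\in\cN$ within $r$ of $\theta$.

Let $u$ be $v_R$ extended by zeros. The components of $H(p)u$ in $B$ vanish, as no edge joins $R$ to $B$. On $R\cup I$ we have $\|x-p\|_\infty=O(\e^{39.5})$. The components in $A$ therefore give
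\[
\|H(p)u\|\le\|Kv\|+\e^{-1}\|v_I\|+O(\e^{38.5})\|u\|=O(\e^{58.5}).
\]
Thus $u$ is within $O(\e^{48.5})$ of the span of the $m(p)$ eigenvectors of $H(p)$ with $|\lambda|\le\tau$. Its projection on that span lies in a ball of radius $O(\e^{39.5})$ about the origin. By the usual volume bound, this ball is covered by $(O(\e^{-2.5}))^{m(p)}\le\e^{-3m(p)}$ balls of radius $\e^{42}$.

Now $x_R=\theta_R-v_R$, so $x_R$ lies in one of at most $\e^{-3m(p)}$ balls of radius $2\e^{42}$. These balls depend on $V$, $p$ and $B$, but not on the grids. Also, $y$ is within $r$ of $p_{B\cup I}$. By (G), on average at most $2\e^{-3m(p)}$ triples are charged to $p$. Summing over $p$ and $B$ gives the result.
\end{proof}

For step 5, let $\Omega_j$ be the sum $\Omega$ defined with $\e_j$. Let $Y_j$ be the number of cells of half the level-$j$ mesh that meet the level-$j$ set $X$ and lie inside an unresolved level-$j$ cell.

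\begin{lemma}\label{lem:refine}
The bisections at level $j$ take at most $2NY_j$ tests and pass at most $Y_j$ cells to the next level. The average of $Y_j$ is at most $2\e_j^7\Omega_j$.
\end{lemma}

\begin{proof}
We drop the index $j$. Each unresolved cell, and each survivor of a round of bisection, contains a witness. It therefore contains a cell counted by $Y$. The boxes in any one round are disjoint, which proves the first statement.

Charge each cell counted by $Y$ to some $p\in\cN$ whose closed $r$-ball it meets. Let $W$ be the number of coordinates of $p$ within $3r$ of a wall of the half-mesh grid. At most $2^W$ cells are charged to $p$. The variable $W$ is binomial, with parameters $N$ and $\kappa=12r/\ell$.

Suppose that $m(p)=0$ and that a cell is charged to $p$. Let $x$ be the witness of the unresolved cell containing it. On the segment from $p$ to $x$, the Hessian differs from $H(p)$ by at most $\e^{-1}(\ell+r)\le\tau/2$. So $H(x)$ meets the eigenvalue condition, and $x$ must be within $2r$ of a wall. Moreover,
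\[
\tfrac{\tau}{2}\|x-p\|\le\|F(x)-F(p)\|\le2\e^{77},
\]
so $\|x-p\|\le r$. Hence $W\ge1$.

The average charge to a point with $m(p)=0$ is therefore at most
\[
\E[2^W;W\ge1]=(1+\kappa)^N-(1-\kappa)^N\le4N\kappa\le\e^7.
\]
For $m(p)\ge1$ it is at most $(1+\kappa)^N\le2$. In both cases it is at most $2\e^7\e^{-7m(p)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first complete the procedure to cover large fields. Let $j_0$ be the first level at which a finite-precision check confirms that $\e_j$ is admissible. The check is made accurate enough to succeed whenever $\max_i|h_i|\le1/(4\e_j)$. If $j_0=0$ we run steps 1--5. Otherwise we start step 5 from all the cells of level $j_0$.

For $j\ge1$, the event $j_0=j$ has probability at most $N\exp(-\e_{j-1}^{-2}/32)$. The number of cells at that level is $\e_j^{-40N}\le\exp(40\e_j^{-1}\ln\e_j^{-1})$. These exceptional starts therefore add only $N^{O(1)}$ to the expected time.

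By (\ref{eq:hyp}), $\log(1/\e)=O(N)$, so each operation at level $j$ costs $(N+j)^{O(1)}$. Lemmas~\ref{lem:relax} and~\ref{lem:table} bound steps 1--4, and also the number of candidates. Lemma~\ref{lem:refine} bounds the rest of step 5. The expected total time is at most
\[
N^{O(1)}\left(2^N+\E\,\Omega_0\right)+\sum_{j\ge0}(N+j)^{O(1)}\,\e_j^7\,\E\,\Omega_j .
\]
Lemma~\ref{lem:count} gives $\E\,\Omega_j\le48\,\E Z$ for every $j$. The numbers $\e_j$ decrease geometrically, and $2^N\le\E Z$. The total is thus at most $N^{O(1)}\E Z$. It is finite by (\ref{eq:KR}), so the procedure stops almost surely. Its output is correct by Lemmas~\ref{lem:complete} and~\ref{lem:cert}. \hfill$\square$

\section{Application to the XY Model}\label{sec:xy}

We now turn to the model on which RFI was tested, allowing arbitrary couplings and phase shifts:
\begin{equation}\label{eq:xy}
V_0=\sum_{\langle ij\rangle}J_{ij}\left[1-\cos(\theta_i-\theta_j-\phi_{ij})\right],\qquad|J_{ij}|\le1 .
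\end{equation}
The sum runs over nearest neighbours of a hypercubic lattice with $N=L^d$ sites, with open or periodic boundaries. Here we may take $M=8d$.

\begin{corollary}\label{cor:lattice}
For every $d$ there are constants $c_d>0$ and $L_d$ such that (\ref{eq:main}) holds whenever $L\ge L_d$ and $\exp(-c_d\sqrt L)\le\sigma\le1$. The same is true for any nearest-neighbour $V_0$ as in Section~\ref{sec:grid}, with constants that also depend on $M$.
\end{corollary}

\begin{proof}
Let $\Gamma=\ln(NM/\sigma)$ and $\rho=\lceil C_d\Gamma\rceil$. Under the hypotheses $\rho\le L$, so each axis can be cut into intervals with between $\rho$ and $2\rho$ sites. Take their products as blocks. Then
\[
n\le N/\rho^d,\qquad b\le(2\rho)^d,\qquad w=4d(2\rho)^{d-1}.
\]
For $C_d$ large, $nw\Gamma\le cN/2$. Also $(b+w^2)\Gamma$ is at most a $d$-dependent constant times $\Gamma^{2d}$. This is at most $cN/2$ when $\Gamma$ is a sufficiently small multiple of $\sqrt L$. Hence (\ref{eq:hyp}) holds.
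\end{proof}

The lattice structure is not essential. Frederickson\cite{Fred} showed that a planar graph can be divided efficiently into $O(N/\rho)$ regions of $O(\rho)$ vertices, such that each region shares only $O(\sqrt\rho)$ vertices with the others and every edge lies within a region. Assign each shared vertex to one of its regions. For bounded degree, the resulting blocks have $w=O(\sqrt\rho)$. Taking $\rho$ to be a large multiple of $\Gamma^2$ shows that (\ref{eq:main}) holds on large planar networks for $\sigma\ge\exp(-c'N^{1/3})$, where $c'$ depends on the degree and on $M$.

Some perturbation is needed for the problem to be well posed, since the clean model has continuous families of SPs even after the global rotation is removed.\cite{Nerattini} The list nevertheless captures the nondegenerate SPs of the clean model, down to very small Hessian eigenvalues. Fix one angle to remove the rotation, and let $N$ count the others. With probability at least $1-Ne^{-N/2}$ we have $\max_i|h_i|\le\sigma\sqrt N$.

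On this event, let $\theta_0$ be any SP of $V_0$ whose Hessian $H_0$ has all eigenvalues of modulus at least $\gamma\ge8\sqrt{MN\sigma}$. Then $\|F(\theta_0)\|\le N\sigma$. On the ball of radius $2N\sigma/\gamma$ about $\theta_0$,
\[
\|H-H_0\|\le\sigma\sqrt N+2MN\sigma/\gamma\le\gamma/2 .
\]
The contraction argument of Lemma~\ref{lem:cert} places a listed SP of the same index in this ball. By Corollary~\ref{cor:lattice}, the threshold for $\gamma$ can be exponentially small in $\sqrt L$. The cost is still measured by $\E Z$ for the perturbed model.

Finally, we compare with homotopy continuation. Let $L$ be even, and suppose that $0<|J_{ij}|\le J=\sigma/(26d)$. Hadamard's inequality gives $|\det H|\le\prod_i(\sigma|\eta_i|+4dJ)$. By (\ref{eq:KR}),
\[
\E Z\le\left(2+4d\sqrt{2\pi}\,J/\sigma\right)^N\le2.39^N .
\]
In the variables $e^{{\rm i}\theta_i}$, a polyhedral homotopy follows as many paths as the mixed volume of the Newton polytopes.\cite{HS} Deleting all bonds except a perfect matching can only decrease this number, and makes it factorise over pairs. For one pair, the polytopes are the parallelograms with edge vectors $(2,-1),(0,1)$ and $(-1,2),(1,0)$. Their mixed volume is $3+1+1+1=6$. There are therefore at least $6^{N/2}>2.44^N$ paths. In this regime, block relaxation is asymptotically faster by a factor exponential in $N$.

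\section{Conclusion}

Block relaxation lists the SPs of every index, needs no prior knowledge of the maxima, and stops only when its list is complete. For planar spins with short-range interactions and a weak random field, its expected cost is within a polynomial factor of the expected length of the list. It thus replaces the conditional completeness of RFI by a proved guarantee, with a running time that no complete method can improve by more than a polynomial factor.

The result is asymptotic. We have not optimised the constants or implemented the method, and its memory requirement is exponential in $N$. The time bound is an average over the field and does not cover $\sigma=0$. It also refers to the total number of SPs, so it gives no comparable bound for listing only minima and transition states. That problem, and the extension to mean-field interactions, where no partition with small interfaces exists, are not settled here.

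\end{document}
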